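\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\uf}{u_{\mathrm f}}
\newcommand{\kc}{\kappa_{\mathrm c}}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{Convergence, acceleration and blow-up of non-vanishing sharp fronts in the Fisher-Kolmogorov model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fisher-KPP model can describe both invasion and retreat when it is posed with a moving boundary, at which the density is $\uf\in[0,1)$ and a Stefan condition with coefficient $\kappa$ holds. Numerical and formal studies suggest that solutions approach travelling waves when $\kappa>\kc=-1/(1-\uf)$, and blow up when $\kappa<\kc$. Here we prove this classification on a semi-infinite domain, for initial data that need not be monotone or close to a wave, and we resolve the borderline case. For $\kappa>\kc$ there is exactly one travelling wave, its speed obeys explicit two-sided bounds, and solutions converge to it exponentially fast. For $\kappa=\kc$ solutions exist for all time and the speed of retreat tends to infinity, as conjectured by McCue, El-Hachem and Simpson for $\uf=0$. For $\kappa<\kc$ solutions blow up in finite time. When the initial deviation from carrying capacity is integrable, we show that the borderline speed is asymptotic to $A\e^{(1+\uf)t/2}$, and that the same constant $A$ determines the blow-up time as $\kappa\to\kc^-$, with an error that tends to zero.
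\end{abstract}

\section{Introduction}
The Fisher-KPP model~\cite{Fisher,KPP,Murray} combines linear diffusion with logistic growth, and is the usual starting point for modelling the spread of a population. Its travelling waves have no sharp edge and can only advance. The Fisher-Stefan model~\cite{DuLin} supplies an edge, $x=s(t)$, at which the density vanishes and which moves according to $\dot s=-\kappa u_x$. Choosing $\kappa<0$ produces retreating fronts~\cite{EMS21}. El-Hachem, McCue and Simpson~\cite{EMS22} allow a general front density $\uf\in[0,1)$, and find travelling waves of every speed $c$ when $\uf>0$. They relate $\kappa$ to $c$ through exact solutions at three special speeds and through three perturbation expansions. Their evidence that time-dependent solutions approach these waves is numerical, as is their observation that solutions appear to blow up when $\kappa<-1/(1-\uf)$. For $\uf=0$ the same authors study this blow-up numerically and formally, and conjecture that at $\kappa=-1$ it takes infinite time~\cite{MES22}.

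Rigorous results are available for certain positive values of $\kappa$. For bounded initial ranges and general source terms, convergence of spreading solutions to a travelling wave is proved by Du, Matsuzawa and Zhou~\cite{DMZ} when $\uf=0$, and by Du~\cite{Du24} when $\uf\in(0,1)$ and $\kappa=1/\uf$; later developments are reviewed in~\cite{CDNZ}. For the usual Fisher-Stefan model, stability is studied in~\cite{Bui} and a variational lower bound for the speed is given in~\cite{Crossley}. Cao, Du and Ni~\cite{CDN} prove convergence to a receding wave when $\uf>1$ and $\kappa=1/\uf$. In that setting $-\kappa(1-\uf)<1$ automatically, so the threshold for blow-up is never reached. Retreat and blow-up under a different, mass-conserving, boundary condition are explored numerically and formally in~\cite{WJD}. Without proliferation, the case $\kappa<0$ is the supercooled Stefan problem, for which blow-up is classical~\cite{Sherman,LO}. Long-time behaviour for that problem is studied in~\cite{BH}, and a closely related model has a family of exponential equilibria at its critical mass~\cite{CM}. With proliferation, we know of no proof of convergence for $\kappa<0$, and of no result that gives the rate of acceleration at the threshold.

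In this work we determine the long-time behaviour of the model of~\cite{EMS22} for every real $\kappa$ and every $\uf\in[0,1)$. We prove the behaviour reported in~\cite{EMS22}, with an exponential rate of convergence, and we prove the infinite-time blow-up conjecture of~\cite{MES22}. We also obtain two asymptotic laws that these studies do not predict, one for the speed at the threshold and one for the blow-up time just beyond it. The proofs apply the linear maximum principle to two auxiliary functions. The first measures the distance from the travelling wave trajectory in the phase plane, an idea due to Fife and McLeod~\cite{FM} and developed, as the \emph{shape defect function}, by An, Henderson and Ryzhik~\cite{AHR}. The second measures the distance from an exponential boundary layer of unknown width.

We begin by stating the model and the main result, and by showing that solutions are global at and above the threshold. We then construct the travelling waves in the phase plane. After this we treat, in turn: (i) convergence to travelling waves; (ii) finite-time blow-up; (iii) accelerating fronts; and (iv) blow-up close to the threshold. Supporting parabolic estimates are collected in Appendix~\ref{app}.

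\section{Results and discussion}

\subsection{Mathematical model}
We consider the non-dimensional problem
\begin{align}
&u_t=u_{xx}+u(1-u),\qquad -\infty<x<s(t),\label{pde}\\
&u(s(t),t)=\uf,\qquad \dot s(t)=-\kappa u_x(s(t),t),\qquad u(x,0)=u_0(x).\label{bc}
\end{align}
The computations in~\cite{EMS22} approximate this domain by a long finite interval. Throughout, $u_0$ is Lipschitz continuous and
\begin{equation}\label{data}
u_0(s(0))=\uf,\qquad \uf\le u_0\le1,\qquad \liminf_{x\to-\infty}u_0(x)>0 .
\end{equation}
We say that $u_0$ has \emph{finite deficit} if $1-u_0$ is integrable. The ramp functions of~\cite{EMS22}, extended to the left by $1$, have all of these properties. There is a unique classical solution on a maximal interval $0<t<T$ (Appendix~\ref{app:local}). A \emph{travelling wave} is a solution $u=U(x-ct)$, $s=ct$, with $\uf\le U\le1$ and $U(-\infty)=1$.

\begin{theorem}
Let $\uf\in[0,1)$ and $\kc=-1/(1-\uf)$.
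\begin{enumerate}
\item[(a)] If $\kappa>\kc$, there is exactly one travelling wave. Its speed increases strictly with $\kappa$, and
\begin{equation}\label{speed}
c=\kappa(1-\uf)\sqrt{\frac{\sigma}{1+\kappa(1-\uf)}},\qquad
\begin{cases}
\uf\le\sigma\le\frac13(1+2\uf),&\kappa\ge0,\\[1mm]
\frac13(1+2\uf)\le\sigma\le\frac12(1+\uf),&\kappa\le0.
\end{cases}
\end{equation}
Every solution has $T=\infty$, and there are constants $C,\gamma>0$ and $s_\infty$ such that
\begin{equation}\label{conv}
|\dot s(t)-c|+|s(t)-ct-s_\infty|+\sup_{x\le s(t)}|u(x,t)-U(x-s(t))|\le C\e^{-\gamma t}.
\end{equation}
\item[(b)] If $\kappa=\kc$, then $T=\infty$ and $\dot s(t)\to-\infty$. If $u_0$ has finite deficit, there is a constant $A=A(u_0)>0$ such that, as $t\to\infty$,
\begin{align}
\dot s(t)&=-A\,\e^{(1+\uf)t/2}\left[1+\cO(\e^{-\alpha t})\right],\label{acc}\\
u(x,t)&=1-(1-\uf)\,\e^{\dot s(t)(s(t)-x)}+\cO(\e^{-\alpha t}),\label{layer}
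\end{align}
uniformly in $x\le s(t)$, where $\alpha=(1-\uf)/10$.
\item[(c)] If $\kappa<\kc$, then $T<\infty$ and $\dot s$ is unbounded as $t\to T^-$. If $u_0$ has finite deficit, then $s(T^-)$ is finite and, for fixed $u_0$ and with $A$ as in (b),
\begin{equation}\label{time}
T=\frac{1}{1+\uf}\ln\left[\frac{1+\uf}{2A^2(1-\uf)(\kc-\kappa)}\right]+o(1)\qquad\text{as }\kappa\to\kc^-.
\end{equation}
\end{enumerate}
\end{theorem}

For the proof we attach the coordinates to the front. Set
\[
a=1-\uf,\quad b=1-\frac a2=\frac{1+\uf}{2},\quad \beta=-\kappa a,\quad y=s(t)-x,\quad \theta=\frac{u-\uf}{a},
\]
so that the threshold is $\beta=1$. Write $v=-\dot s$ for the speed of retreat and $q=\theta_y(0,t)$ for the slope at the front. With $\cL=\partial_t-\partial_y^2-v(t)\partial_y$, Equations (\ref{pde})--(\ref{bc}) become
\begin{equation}\label{theta}
\cL\theta=F(\theta):=(1-\theta)(\uf+a\theta)\quad(y>0),\qquad \theta(0,t)=0,\qquad v=\beta q .
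\end{equation}
Note that $F'=1-2u$ and $F''=-2a$. We write $\theta_0=\theta(\cdot,0)$, $f^\pm=\max(\pm f,0)$, and $\|\cdot\|$ for the supremum norm in $y$. The constant $C$ may change from line to line.

\subsection{Time-dependent solutions}\label{sec:global}
We use the following facts from Appendix~\ref{app:local}. For $y,t>0$ we have $0<\theta<1$ and $q>0$. If $T<\infty$ then $q$ is unbounded. Finally,
\begin{equation}\label{far}
\liminf_{y\to\infty}\theta(y,t)\ge m(t),
\end{equation}
where $m(t)>0$ for $t>0$, and $m(t)\to1$ as $t\to\infty$. To control $q$ we use a boundary estimate, proved in Appendix~\ref{app:grad}.

\begin{lemma}\label{grad}
Let $H,S,\bar v\ge0$ and $0<\delta\le t<T$. Suppose that, during the interval $[t-\delta,t]$, we have $v\le\bar v$, $h(0,\cdot)=0$, $h\le H$, and $\cL h\le S$ wherever $h>0$. Then
\[
h_y(0,t)\le(H+2S\delta)\left(\bar v+2\delta^{-1/2}\right).
\]
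\end{lemma}

Let $\bar q(t)$ be the supremum of $q$ on $(0,t]$. For $\beta<1$, we apply Lemma~\ref{grad} to $h=\theta$ with $H=S=1$, giving
\[
q(t)\le(1+2\delta)\left(\beta^+\bar q(t)+2\delta^{-1/2}\right),\qquad \delta\le t<T.
\]
Choosing $\delta<T$ with $(1+2\delta)\beta^+<1$ shows that $\bar q$ is bounded independently of $t$. Hence $T=\infty$. Since $v$ and $\theta$ are bounded, parabolic estimates show that $\theta_y$ is bounded and uniformly H\"older continuous for $t\ge1$.

For $\beta=1$ this argument just fails, and we use instead
\[
w=1-\theta,\qquad Y=w+\int_0^y w\dd y' .
\]
Because $v=q$ and $F(\theta)\le w$, we have $\cL Y=-F(\theta)-\int_0^yF(\theta)\dd y'\ge-Y$. Also $Y(0,t)=1$, and $Y_0=\inf_y Y(y,0)$ lies in $(0,1]$. The maximum principle gives $Y\ge Y_0\e^{-t}$. If $T<\infty$, Lemma~\ref{grad} applies to $h=1-Y$ with $H=1-Y_0\e^{-T}$ and $S=1$, so that
\[
q(t)-1\le\left(1-Y_0\e^{-T}+2\delta\right)\left(\bar q(t)+2\delta^{-1/2}\right).
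\]
For small $\delta$ this bounds $q$, which is a contradiction. Thus $T=\infty$ whenever $\kappa\ge\kc$.

\subsection{Phase plane analysis}\label{sec:phase}
A travelling wave is a steady solution $\Theta(y)$ of Equation (\ref{theta}) with $v=-c$. It lies on the branch of the stable manifold of the saddle $(\Theta,\Theta')=(1,0)$ with $\Theta<1$. Near the saddle this branch is a smooth graph $\Theta'=P(\Theta)$, where
\begin{equation}\label{P}
PP'-cP+F=0,\qquad P(1)=0,\qquad P'(1)=-k_0,
\end{equation}
and $k_0$ is the positive root of $k_0(k_0+c)=1$. Since $(P^2)'=2cP-2F$, the function $P$ cannot return to zero, as $\theta$ decreases, at a point where $F>0$. Hence $P>0$ on $(0,1)$, and $P_0=P(0)$ is positive for every $c$ if $\uf>0$. If $\uf=0$, the classical Fisher-KPP phase plane~\cite{KPP,Murray,EMS21} shows that $P_0>0$ exactly when $c<2$, and that $P_0\to0$ as $c\to2^-$. Each $c$ with $P_0>0$ gives one travelling wave, for the coefficient
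\[
\kappa(c)=\frac{c}{aP_0},
\]
which depends continuously on $c$.

These trajectories are strictly concave:
\begin{equation}\label{concave}
P''<0\quad\text{on }[0,1].
\end{equation}
Indeed, differentiating Equation (\ref{P}) twice gives $PP'''+(3P'-c)P''=2a$, so $P''(1)=-2a/(3k_0+c)<0$. At the largest zero of $P''$, if there were one, we would have $P'''>0$. This is incompatible with $P''<0$ to the right of that zero.

Concavity gives $P\ge P_0(1-\theta)$ and $P'(0)\ge-P_0$. Define $\sigma=P_0^2+cP_0=P_0^2(1+\kappa a)$. Dividing Equation (\ref{P}) by $P$ and integrating, we obtain
\[
0<\sigma=P_0\int_0^1\frac FP\dd\theta\le\int_0^1(\uf+a\theta)\dd\theta=b .
\]
Evaluating Equation (\ref{P}) at $\theta=0$ gives $\sigma\ge\uf$. Integrating it directly gives
\[
\frac{1+2\uf}{3}-\sigma=c\left(2\int_0^1P\dd\theta-P_0\right),
\]
where the bracket is non-negative. Since $c=\kappa aP_0$, these three relations prove Equation (\ref{speed}).

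As $\sigma>0$, every wave has $\kappa>\kc$ and $P_0>-c$. Thus $1+\kappa a=\sigma/P_0^2\to0$ as $c\to-\infty$. In the other direction, $\kappa\to\infty$ as $c\to\infty$ if $\uf>0$, because $cP_0\le b$, and as $c\to2^-$ if $\uf=0$. By continuity, a travelling wave exists precisely when $\kappa>\kc$.

The values $\sigma=\uf$, $(1+2\uf)/3$ and $(1+\uf)/2$ are those implied by the expansions in~\cite{EMS22} for $c\to\infty$, $c\to0$ and $c\to-\infty$, respectively. Equation (\ref{speed}) shows that these limits are bounds valid at every speed. For example, with $\uf=1/2$ the exact solutions in~\cite{EMS22} have $(c,\kappa)=(5/\sqrt6,17.071)$ and $(-5/\sqrt6,-1.7351)$. These correspond to $\sigma\approx0.545\in[1/2,2/3]$ and $\sigma\approx0.733\in[2/3,3/4]$.

The waves also provide lower bounds for time-dependent solutions, whatever the value of $\beta$. Let $\Theta_1$ be a wave profile with speed $c_1$, and suppose that $v\ge-c_1$ for $t\ge t_0>0$. By $q>0$ and Equation (\ref{far}), there is $\mu\in(0,1)$ with $\theta(\cdot,t_0)\ge\mu\Theta_1$. As $F$ is concave and $F(0)\ge0$,
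\[
\cL(\mu\Theta_1)=\mu F(\Theta_1)-\mu(v+c_1)\Theta_1'\le F(\mu\Theta_1).
\]
Regarding $v$ as a given coefficient, the maximum principle yields
\begin{equation}\label{lower}
\theta(y,t)\ge\mu\Theta_1(y),\qquad t_0\le t<T.
\end{equation}

\subsection{Convergence to travelling waves, $\kappa>\kc$}\label{sec:conv}
Fix any travelling wave for the given $\kappa$, with speed $c$, profile $\Theta$ and trajectory $P$. For a time-dependent solution, put
\[
p=\theta_y,\qquad J=p-P(\theta).
\]
We have $\cL p=F'p$, and $\cL f(\theta)=f'F-f''p^2$ for any smooth $f$. Differentiating $P'-c+F/P=0$ gives $P^2P''=FP'-F'P$. It follows that
\begin{equation}\label{J}
\cL J=\Omega J,\qquad \Omega=F'(\theta)+P''(\theta)\,\bigl(p+P(\theta)\bigr).
\end{equation}
At $y=0$, Equation (\ref{theta}) gives $\theta_{yy}=-\beta q^2-\uf$, and Equation (\ref{P}) gives $P'(0)=-\beta P_0-\uf/P_0$. The Stefan condition therefore becomes a homogeneous Robin condition,
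\begin{equation}\label{robin}
J_y=\rho J\quad\text{at }y=0,\qquad \rho(t)=\frac{\uf}{P_0}-\beta q(t).
\end{equation}

Neither $\Omega$ nor $\rho$ need have a favourable sign. We correct both with the weight
\[
\psi(\theta)=P(\theta)+\nu\chi(\theta),\qquad \chi=\uf\theta+\theta^2,\qquad \nu=\min\left\{\frac1{P_0},\ \frac13\min_{[0,1]}|P''|\right\},
\]
which is positive on $[0,1]$. The ratio $j=J/\psi(\theta)$ satisfies
\begin{equation}\label{j}
\cL j-\frac{2\psi'p}{\psi}\,j_y+Kj=0,\qquad j_y=\tilde\rho\,j\ \text{ at }y=0,
\end{equation}
where $\psi K=(\cL-\Omega)\psi(\theta)$ and
\[
\tilde\rho=\rho-\frac{\psi'(0)q}{P_0}=\frac{\uf}{P_0}\left[1+q\left(\frac1{P_0}-\nu\right)\right]\ge0 .
\]
Direct calculation gives
\begin{align*}
\psi K&=-P''p(p+P)+\nu\left[\chi'F-F'\chi-2p^2-P''(p+P)\chi\right],\\
\chi'F-F'\chi&=\uf(\uf+a\theta^2)+2\uf\theta(1-\theta)+\theta^2 .
\end{align*}
By Equation (\ref{concave}) and the choice of $\nu$,
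\begin{equation}\label{K}
\psi K\ge\nu\left(p^2+\theta^2+\uf^2\right)-Cp^- .
\end{equation}
Since $\tilde\rho\ge0$, the maximum principle and Hopf's lemma show that $\|j^+\|=\cO(\e^{-\gamma t})$ provided that, for large $t$, we have $K\ge\gamma>0$ wherever $j>0$. The corresponding statement holds for $j^-$.

Where $j>0$ we have $p>P(\theta)\ge0$, and so $\psi K\ge\nu\min_{[0,1]}(P^2+\theta^2)>0$. Thus $\|j^+\|$ decays exponentially. In particular, $\limsup_{t\to\infty}q\le P_0$.

To treat $j^-$, we first find $y_0\ge0$ and $\eta>0$ such that, for large $t$,
\begin{equation}\label{nondeg}
p^2+\theta^2+\uf^2\ge\eta^2\ \ (y\ge0),\qquad u\ge\eta\ \ (y\ge y_0),\qquad p(y_0,t)\ge0 .
\end{equation}
If $\uf>0$ we take $y_0=0$ and $\eta=\uf$. If $\uf=0$, then either $\beta\ge0$ and $v\ge0$, or $\beta<0$ and $\liminf v\ge\beta P_0=-c>-2$. In both cases Equation (\ref{lower}) applies for some $c_1<2$, and gives $q\ge\mu\Theta_1'(0)>0$. By uniform H\"older continuity, $p$ has a positive lower bound on a fixed interval $[0,y_0]$ with $y_0>0$. Beyond this interval $u=\theta\ge\mu\Theta_1(y_0)$, which establishes Equation (\ref{nondeg}).

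Next, $\omega=p/u$ satisfies $\cL\omega-2a\omega\omega_y+u\omega=0$. The maximum principle on $y\ge y_0$ gives $\omega\ge-C\e^{-\eta t}$, and $p\ge0$ on $[0,y_0]$. Hence $\|p^-\|\to0$. Equations (\ref{K})--(\ref{nondeg}) now give a positive lower bound for $K$ at every point for large $t$, and we conclude that $\|J\|\le C\e^{-\gamma t}$.

Setting $y=0$ gives $|\dot s-c|=|\beta||q-P_0|\le C\e^{-\gamma t}$, and integration gives the estimate for $s$. The difference $D=\theta-\Theta$ satisfies $D_y=\ell D+J$ with $D(0,t)=0$, where $\ell$ is the slope of the chord of $P$ between $\theta$ and $\Theta$. By concavity, $\ell\le(P(\Theta)-P_0)/\Theta$. This bound is independent of $t$, is bounded above, and tends to $-P_0<0$ as $y\to\infty$. Therefore $\|D\|\le C\|J\|$, which proves Equation (\ref{conv}).

Any other travelling wave with the same $\kappa$ can be used as initial data in Equation (\ref{conv}), so it has the same speed and profile. The continuous function $\kappa(c)$ is therefore one-to-one, and by its limits it is increasing. This completes part (a).

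\subsection{Finite-time blow-up, $\kappa<\kc$}\label{sec:blow}
For $\beta>1$ we use an exponential moment, a familiar device for the supercooled Stefan problem~\cite{LO,BH}. For $k>0$, let
\[
I(t)=\beta k\int_0^\infty\e^{-ky}\theta\dd y<\beta .
\]
Integrating by parts and using $v=\beta q$ gives
\begin{equation}\label{I}
\dot I=k^2I+kv(I-1)+\beta k\int_0^\infty\e^{-ky}F(\theta)\dd y .
\end{equation}
If $I(t_0)>1$, then $I$ stays above $1$ and all three terms are non-negative. Hence $\e^{k^2(t-t_0)}<I(t)<\beta$, and so $T-t_0\le k^{-2}\ln\beta$. If $T$ were infinite, we could choose $t_0$ with $\beta m(t_0)>1$, and Equation (\ref{far}) would give $I(t_0)>1$ for small $k$. Therefore $T<\infty$.

For data with finite deficit, $M(t)=\int_0^\infty(1-\theta)\dd y$ is finite (Appendix~\ref{app:kernel}), and $I>\beta(1-kM)$. Choosing $k=(\beta-1)/(\beta M(t_0))$ and using $\ln\beta\le\beta-1$, we find
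\begin{equation}\label{life}
T-t_0\le\frac{\beta^2M(t_0)^2}{\beta-1},\qquad 0\le t_0<T .
\end{equation}
Equation (\ref{I}) also gives $I(t)-1\ge(I(t_0)-1)\e^{k(s(t_0)-s(t))}$, so $s(T^-)$ is finite. This proves part (c), apart from Equation (\ref{time}).

\subsection{Accelerating fronts, $\kappa=\kc$}\label{sec:crit}
We first show that $v\to\infty$ when $\beta=1$. Let $\Theta_*$ be the stationary wave, $c=0$. By Equation (\ref{lower}), $\theta\ge\mu\Theta_*$ for $t\ge1$. Let $\tilde\theta$ solve Equation (\ref{theta}) with a coefficient $\tilde\beta\in(0,1)$ and $\tilde\theta(\cdot,1)=\mu\Theta_*$. The maximum principle gives $\tilde\theta_y\ge0$. As long as $v\ge\tilde v$, the function $\tilde\theta$ is therefore a subsolution of the equation for $\theta$, so that $\theta\ge\tilde\theta$ and $v=q\ge\tilde q>\tilde v$. Since $v>\tilde v$ at $t=1$, this inequality can never fail. By part (a), $\tilde v$ has a limit, and by Equation (\ref{speed}) this limit is arbitrarily large for $\tilde\beta$ near $1$. Hence $v\to\infty$.

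From now on $u_0$ has finite deficit. With Section~\ref{sec:near} in mind, we allow $\beta=1+\varepsilon$ with $0\le\varepsilon\le\varepsilon_0$, where $\varepsilon_0\le1$ is small. All estimates are for $t<T$, with constants independent of $\varepsilon$. Recall that $w=1-\theta$, so that $\cL w=-w+aw^2$, and define
\[
\Phi=\int_y^\infty w\dd y',\qquad Q=\int_y^\infty w^2\dd y',\qquad N=\Phi-Mw,\qquad n=\|N\|,\qquad R=Mq .
\]
Here $M=\Phi(0,t)$ and $n\le M$. The function $N$ vanishes identically exactly when $w=\e^{-y/M}$. Integrating the equation for $w$ gives $\cL\Phi=-\Phi+aQ$ and
\begin{equation}\label{M}
\dot M=-\varepsilon q-M+aQ(0,t),\qquad\text{so}\qquad -M-\varepsilon q\le\dot M\le0 .
\end{equation}
It follows that
\begin{equation}\label{N}
\cL N+N=aQ-(\dot M+aMw)w,\qquad N(0,t)=0,\qquad N_y(0,t)=R-1 .
\end{equation}
The value of this equation is that the large speed $v$ appears only as a drift, apart from the term $\varepsilon q$ in $\dot M$. Finally, $w=(\Phi-N)/M$ and $\int_0^\infty w\Phi\dd y=M^2/2$, so that
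\begin{equation}\label{M2}
\dot M+bM+\varepsilon q=-\frac aM\int_0^\infty wN\dd y,\qquad |\dot M+bM+\varepsilon q|\le an .
\end{equation}

\begin{lemma}\label{decay}
We have $M(t)\le C\e^{-t/4}$. Moreover, with $\Gamma_t$ the heat kernel and $0\le t_0<t$,
\begin{align}
n(t)\le{}&\e^{-(t-t_0)}\bigl\|\Gamma_{t-t_0}*|N(\cdot,t_0)|\bigr\|\notag\\
&+C\int_{t_0}^t\left(1+\frac1{\sqrt{t-\tau}}\right)\e^{-(t-\tau)}M(\tau)\left(\e^{-\tau/8}+\varepsilon q(\tau)\right)\mathrm d\tau .\label{n}
\end{align}
\end{lemma}

\begin{proof}
By continuous dependence at $t=1$, the bound $\theta\ge\mu\Theta_*$ for $t\ge1$ holds with $\mu$ independent of $\varepsilon\le\varepsilon_0$. Since $F(\theta)\ge\theta w$ and $\int_{M/2}^\infty w\dd y\ge M/2$, we have $\dot M\le-\frac12\mu M\Theta_*(M/2)$. Hence $M\le1/6$ for $t\ge\hat t$, for some $\hat t\ge2$ independent of $\varepsilon$.

Equations (\ref{M})--(\ref{N}) give $\cL N+N\ge-Mw$. Also $N\ge-Mw$, and $Mw$ has integral $M^2$. The heat kernel bound (\ref{duhamel}) on $[t-1,t]$ then gives
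\[
-N(y,t)\le\left[(4\pi)^{-1/2}+\pi^{-1/2}\right]M(t-1)^2\le M(t-1)^2 .
\]
By Equation (\ref{M2}), $\dot M\le-M/2+M(t-1)^2$. The inequality $M(t)<\frac13\e^{-(t-\hat t)/4}$ holds on $[\hat t,\hat t+1]$. At a first later time of equality we would have $\dot M\le-(\frac12-\frac16\e^{1/4})M<-M/4$, which is impossible. This proves the first claim.

For $t\ge1$, the smoothing bound (\ref{smooth}) with $\delta=\e^{-t/4}$ now gives
\[
Q(y,t)\le M\sup_{y'\ge y}w(y',t)\le M\left[\erfc\left(\frac{y}{2\sqrt\delta}\right)+C\e^{-t/8}\right].
\]
The first term in the bracket has integral $2\sqrt{\delta/\pi}\le C\e^{-t/8}$. For $t\le1$ we simply use $Q\le M$. The remaining term in Equation (\ref{N}) is at most $(M+\varepsilon q)w$ in magnitude. Thus $|\cL N+N|\le f_1+f_2$, where the integral of $f_1$ and the supremum of $f_2$ are at most $CM(\e^{-t/8}+\varepsilon q)$. Applying Equation (\ref{duhamel}) to $\pm N$ gives Equation (\ref{n}).
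\end{proof}

The next lemma shows that the profile is close to an exponential layer whenever $M$ decays somewhat more slowly than $\e^{-t}$. Recall that $\alpha=a/10$, and set $r(t)=\e^{-\alpha t}+\sqrt\varepsilon$.

\begin{lemma}\label{thin}
Let $B\ge1$ and $t_*<T$, and suppose that
\begin{equation}\label{H}
M(\tau)\le B\,\e^{(1-a/4)(t-\tau)}M(t),\qquad \sqrt\varepsilon\,q(t)\le B,\qquad 0<\tau\le t\le t_* .
\end{equation}
Then, with $C_B$ independent of $\varepsilon$ and $t_*$,
\[
n(t)\le C_B\,r(t)M(t),\qquad |R(t)-1|\le C_B\,r(t)\Bigl(1+\sup_{[t-1,t]}R\Bigr),\qquad \hat t\le t\le t_* .
\]
\end{lemma}

\begin{proof}
Take $t_0=0$ in Equation (\ref{n}), and use $\e^{-(t-\tau)}M(\tau)\le B\e^{-a(t-\tau)/4}M(t)$ together with $n(0)\le M(0)$. Since $\alpha<\min(a/4,1/8)$, the first estimate follows for all $t\le t_*$.

For the second, apply Lemma~\ref{grad} to $\pm N$ with $\delta=M(t)^2<1$. By the first estimate and Equation (\ref{H}) we may take $H=C_Br(t)M(t)$. By Equation (\ref{N}) we may take $S=3M(0)+B$. As $M$ is non-increasing and $\beta\le2$, we may take $\bar v=2\sup_{[t-1,t]}R/M(t)$. The result follows because $M\le Cr$.
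\end{proof}

Now let $\varepsilon=0$. By Equation (\ref{M}), $\e^tM$ is non-decreasing, so Equation (\ref{n}) gives
\[
\frac{n(t)}{M(t)}\le\frac{\bigl\|\Gamma_{t-t_0}*|N(\cdot,t_0)|\bigr\|}{M(t_0)}+C\e^{-t_0/8}.
\]
The first term tends to zero as $t\to\infty$, because $N(\cdot,t_0)$ is bounded and vanishes at infinity. Since $t_0$ is arbitrary, $n/M\to0$. Equation (\ref{M2}) then gives $\dot M/M\to-(1-a/2)$, so Equation (\ref{H}) holds for every $t_*$ with a single constant $B=B_0$.

Lemma~\ref{thin} now gives $n/M=\cO(\e^{-\alpha t})$. Once $C_{B_0}r\le1/2$, it also gives $R(t)\le\frac32+\frac12\sup_{[t-1,t]}R$. Thus $R$ is bounded, and hence $R=1+\cO(\e^{-\alpha t})$. Integrating Equation (\ref{M2}), we obtain a constant $A>0$ such that
\begin{equation}\label{A}
M(t)=A^{-1}\e^{-bt}\left[1+\cO(\e^{-\alpha t})\right].
\end{equation}
Since $v=R/M$, this proves Equation (\ref{acc}). Solving $\Phi_y=-(\Phi-N)/M$ with $\Phi(0,t)=M$ gives $|\Phi-M\e^{-y/M}|\le n$, and so $|w-\e^{-y/M}|\le2n/M$. Replacing $1/M$ by $v$ in the exponent introduces a uniform error $\cO(|R-1|)$. This proves Equation (\ref{layer}), and completes part (b). For $\uf=0$, a profile of this form is proposed heuristically in~\cite{MES22} for solutions close to blow-up.

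Equation (\ref{acc}) can fail without the finite deficit assumption. Suppose that $\beta=1$ and $\sup\theta_0<1-\eta$ for some $\eta>0$, and consider
\[
\bar\theta=\mu(1-\e^{-\lambda y}),\qquad \mu=1-\eta\e^{-t},\qquad \lambda=\lambda_0\e^{t/2}.
\]
For large $\lambda_0$ we have $\theta_0\le\bar\theta(\cdot,0)$, $\mu(1-\mu)\lambda^2\ge1$, and $v<\mu\lambda$ for small $t$. While $v\le\mu\lambda$, we find $\cL\bar\theta>1-\bar\theta\ge F(\bar\theta)$, so Hopf's lemma gives $v=q<\mu\lambda$. Hence $v<\lambda_0\e^{t/2}$ for all time, which is slower than Equation (\ref{acc}) when $\uf>0$.

\subsection{Delayed blow-up, $\kappa\to\kc^-$}\label{sec:near}
It remains to prove Equation (\ref{time}), in which $\varepsilon=a(\kc-\kappa)\to0^+$. We follow the solution until $M^2$ is a small multiple of $\varepsilon$, and then use Equation (\ref{life}).

Fix $L\ge1$, and put $B=2B_0\e^{4L}$. Take $t_1\ge\hat t$ so large that $C_B\e^{-\alpha t_1}\le1/16$, and that the solution with $\varepsilon=0$ has $n\le M/8$ and $R\le3/2$ on $[t_1-1,t_1]$. Let $\varepsilon>0$ be small, with $C_B\sqrt\varepsilon\le1/16$. By continuous dependence, $T>t_1$, Equation (\ref{H}) holds up to time $t_1$ with constant $2B_0$, and
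\begin{equation}\label{boot}
n<M/4,\qquad R<2,\qquad M^2>\varepsilon/L
\end{equation}
on $[t_1-1,t_1]$. Let $[t_1,t_*)$ be the maximal interval on which these three inequalities persist. Lemma~\ref{decay} gives $t_*=\cO(\ln(1/\varepsilon))$. On this interval $q<2\sqrt{L/\varepsilon}$, and so $t_*<T$.

On $[t_1,t_*]$, Equation (\ref{M2}) gives
\[
-\left(1-\frac a4\right)-\frac{2\varepsilon}{M^2}\le\frac{\dot M}{M}\le-\frac14 .
\]
The upper bound implies $\varepsilon/M(t)^2\le L\e^{-(t_*-t)/2}$, so $\int_{t_1}^{t_*}2\varepsilon M^{-2}\dd t\le4L$. The lower bound then shows that Equation (\ref{H}) holds up to $t_*$ with the constant $B$. Lemma~\ref{thin} gives $n\le M/8$ and $|R-1|\le3/8$ on $[t_1,t_*]$. Only the third inequality in Equation (\ref{boot}) can therefore fail at $t_*$, and with Equation (\ref{life}) we obtain
\begin{equation}\label{exit}
M(t_*)^2=\frac\varepsilon L,\qquad 0<T-t_*\le\frac{\beta^2}{L}.
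\end{equation}

To locate $t_*$, let $Z=\e^{2bt}M^2$. Equation (\ref{M2}) and Lemma~\ref{thin} give
\[
\dot Z=\cO(r)\,Z-2\varepsilon\,\e^{2bt}\left[1+\cO(r)\right],\qquad t_1\le t\le t_*,
\]
where the implied constants depend on $L$, but not on $t_1$ or $\varepsilon$. Both the supremum and the integral of $r$ over $[t_1,t_*]$ are $\cO(\zeta)$, where $\zeta=\e^{-\alpha t_1}+\sqrt\varepsilon\ln(1/\varepsilon)$. Using an integrating factor and $Z(t_*)=\varepsilon\e^{2bt_*}/L$, we find
\[
\varepsilon\,\e^{2bt_*}\left(\frac1b+\frac1L\right)=\left[1+\cO(\zeta)\right]\left(Z(t_1)+\frac\varepsilon b\,\e^{2bt_1}\right).
\]
As $\varepsilon\to0$, $Z(t_1)$ tends to its value for $\varepsilon=0$, which is $A^{-2}[1+\cO(\e^{-\alpha t_1})]$ by Equation (\ref{A}). Together with Equation (\ref{exit}), this gives
\[
\limsup_{\varepsilon\to0^+}\left|T-\frac1{2b}\ln\frac{b}{A^2\varepsilon}\right|\le C_L\e^{-\alpha t_1}+\frac1{2b}\ln\left(1+\frac bL\right)+\frac1L .
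\]
The left side depends on neither $t_1$ nor $L$. Letting $t_1\to\infty$ and then $L\to\infty$ gives Equation (\ref{time}), and the Theorem is proved.

\section{Conclusions and future work}
For initial data satisfying Equation (\ref{data}), the fate of a front is decided by the sign of $1+\kappa(1-\uf)$. When this quantity is positive, the travelling waves of~\cite{EMS22} are unique and attract all such data exponentially fast. When it is negative, every solution blows up. When it is zero, the front retreats ever faster. For data with finite deficit, Equations (\ref{M}) and (\ref{M2}) explain the rate. The boundary terms in the balance for $M$ cancel, and proliferation removes the remaining deficit at the rate $(1+\uf)/2$. The speed is asymptotically $1/M$, so it grows at the same rate.

These results also support the proposal in~\cite{EMS22} to infer $\kappa$ from measurements of $c$ and $\uf$. The relationship between $\kappa$ and $c$ is one-to-one, the late-time speed does not depend on the initial profile, and Equation (\ref{speed}) bounds that speed without restriction to slow or fast waves.

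Several questions remain. We have not optimised the rates $\gamma$ and $\alpha$, and $A$ is defined by a limit rather than a formula. We do not describe the final approach to the singularity, which is analysed for the supercooled Stefan problem in~\cite{HV}. Initial densities outside $[\uf,1]$ are not covered, nor are short finite domains, on which extinction is possible~\cite{MES22}. It would also be of interest to learn whether a similar threshold holds in two dimensions, where transverse perturbations of the front must be considered~\cite{Tam}.

\appendix
\section{Analytical methods}\label{app}

\subsection{Local solutions}\label{app:local}
Let $G(t)$ be the Dirichlet heat semigroup on $y>0$. Equation (\ref{theta}) has the integral form
\[
\theta(t)=G(t)\theta_0+\int_0^tG(t-\tau)\left[\beta\theta_y(0,\tau)\theta_y(\tau)+F(\theta(\tau))\right]\mathrm d\tau .
\]
We have $\|G(t)f\|\le\|f\|$ and $\|\partial_yG(t)f\|\le(\pi t)^{-1/2}\|f\|$. Since $\theta_0(0)=0$, we also have $\|\partial_yG(t)\theta_0\|\le\|\theta_0'\|$. Consider continuous functions whose $y$-derivative is continuous for $t>0$, with norm $\sup_t(\|\theta\|+\|\theta_y\|)$. The right side is a contraction on a ball in this space, for a time depending only on bounds for $|\beta|$ and $\|\theta_0\|+\|\theta_0'\|$. This gives a unique maximal solution. It also gives continuous dependence on $\beta$ in this norm on compact subintervals of $[0,T)$. For the smooth data $\mu\Theta_*$ used in Section~\ref{sec:crit}, $\theta_y$ is continuous at the initial time as well.

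Standard parabolic estimates~\cite{LSU} show that $\theta_y$, and hence $v$, is H\"older continuous for $t>0$, and then that $\theta$ is classical up to $y=0$. As $F(0)\ge0=F(1)$, the strong maximum principle and Hopf's lemma give $0<\theta<1$ and $q>0$. If $T<\infty$ and $v$ were bounded, the integral equation and the singular Gronwall inequality would bound $\|\theta_y\|$, and the solution could be continued. Thus $v$ and $q$ are unbounded when $T<\infty$.

For Equation (\ref{far}), let $\dot m=F(m)$ with $m(0)=\liminf_{y\to\infty}\theta_0$. By Equation (\ref{data}), $m>0$ for $t>0$ and $m\to1$. If $y_i\to\infty$, a subsequence of $\theta(y+y_i,t)$ converges locally uniformly to a solution of $\cL\theta=F(\theta)$ on the whole line, with initial data at least $m(0)$. By comparison, this limit is at least $m(t)$.

\subsection{Heat kernel bounds}\label{app:kernel}
We extend functions by zero to $y<0$. Because $v$ depends only on $t$, the fundamental solution of $\cL$ on the whole line is a translate of $\Gamma_t(y)=(4\pi t)^{-1/2}\e^{-y^2/(4t)}$. Suppose that $h$ is bounded, $h(0,t)\le0$ and $\cL h+h\le f$ with $f\ge0$. Comparison with the solution on the whole line gives
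\begin{equation}\label{duhamel}
h(y,t)\le\e^{-(t-t_0)}\|\Gamma_{t-t_0}*h^+(\cdot,t_0)\|+\int_{t_0}^t\e^{-(t-\tau)}\|\Gamma_{t-\tau}*f(\cdot,\tau)\|\dd\tau .
\end{equation}
We use this with $\|\Gamma_t*f\|\le\min\{\|f\|,(4\pi t)^{-1/2}\int f\dd y\}$. None of these bounds involves $v$.

When $v\ge0$, the function $\erfc(y/(2\sqrt{t-t_0}))$ is a supersolution of $\cL$ with boundary value $1$. Since $\cL w\le0$, for $0<\delta\le t$ we obtain
\begin{align}
w(y,t)&\le\erfc\left(\frac y{2\sqrt\delta}\right)+\bigl(\Gamma_\delta*w(\cdot,t-\delta)\bigr)\Bigl(y+\int_{t-\delta}^tv\dd\tau\Bigr)\notag\\
&\le\erfc\left(\frac y{2\sqrt\delta}\right)+\frac{M(t-\delta)}{\sqrt{4\pi\delta}} .\label{smooth}
\end{align}
For data with finite deficit, the first line with $\delta=t$ shows that $w$ is integrable, with tails that are uniformly small for bounded $t$ and $\beta\ge1$. Hence $M$ and $n$ are continuous in $t$ and $\beta$. The same bound, with parabolic estimates, shows that $w$ and $w_y$ vanish as $y\to\infty$. This justifies the integrations in Section~\ref{sec:crit}.

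\subsection{Proof of Lemma~\ref{grad}}\label{app:grad}
Let $\tau\in(0,\delta]$ be the time elapsed since $t-\delta$, and put
\[
\lambda=\bar v+\delta^{-1/2},\qquad g=\erfc\left(\frac y{2\sqrt\tau}\right),\qquad E=\e^{-\lambda y}g,\qquad \bar h=\left[H+S(\delta+\tau)\right](1-E).
\]
As $g$ solves the heat equation and $g_y\le0$,
\[
-\cL E=\e^{-\lambda y}\left[\lambda(\lambda-v)g-(2\lambda-v)g_y\right]\ge E/\delta .
\]
Hence $\cL\bar h\ge S(1-E)+SE=S$. Moreover, $\bar h\ge0$, $\bar h=0$ at $y=0$, and $\bar h\to H+S\delta$ as $\tau\to0$ for $y>0$. The maximum principle on the set where $h>\bar h$ gives $h\le\bar h$. Comparing slopes at $y=0$ when $\tau=\delta$, we find
\[
h_y(0,t)\le(H+2S\delta)\left(\lambda+(\pi\delta)^{-1/2}\right)\le(H+2S\delta)\left(\bar v+2\delta^{-1/2}\right).
\]

\begin{thebibliography}{99}
\bibitem{Fisher} Fisher RA (1937). The wave of advance of advantageous genes. \emph{Ann. Eugen.} 7, 355--369.
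\bibitem{KPP} Kolmogorov AN, Petrovskii IG, Piskunov NS (1937). A study of the diffusion equation with increase in the amount of substance, and its application to a biological problem. \emph{Moscow Univ. Math. Bull.} 1.
\bibitem{Murray} Murray JD (2002). \emph{Mathematical Biology I: An Introduction}. Springer.
\bibitem{DuLin} Du Y, Lin Z (2010). Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary. \emph{SIAM J. Math. Anal.} 42, 377--405.
\bibitem{EMS21} El-Hachem M, McCue SW, Simpson MJ (2021). Invading and receding sharp-fronted travelling waves. \emph{Bull. Math. Biol.} 83, 35.
\bibitem{EMS22} El-Hachem M, McCue SW, Simpson MJ (2021). Non-vanishing sharp-fronted travelling wave solutions of the Fisher-Kolmogorov model. arXiv:2107.05210.
\bibitem{MES22} McCue SW, El-Hachem M, Simpson MJ (2021). Travelling waves, blow-up and extinction in the Fisher-Stefan model. arXiv:2103.02812.
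\bibitem{DMZ} Du Y, Matsuzawa H, Zhou M (2014). Sharp estimate of the spreading speed determined by nonlinear free boundary problems. \emph{SIAM J. Math. Anal.} 46, 375--396.
\bibitem{Du24} Du Y (2024). Propagation dynamics of the monostable reaction-diffusion equation with a new free boundary condition. \emph{Discrete Contin. Dyn. Syst.} 44.
\bibitem{CDNZ} Cao H, Du Y, Ni W, Zhang X (2026). Trichotomy dynamics of a free boundary model for biological invasion. arXiv:2606.15612.
\bibitem{Bui} Bui TTH, van Heijster P, Marangell R (2024). Stability of asymptotic waves in the Fisher-Stefan equation. arXiv:2402.10361.
\bibitem{Crossley} Crossley RM, Falc\'o C, Baker RE (2026). An optimal control approach to nonlinear wave speed selection in reaction-diffusion equations. arXiv:2603.17601.
\bibitem{CDN} Cao H, Du Y, Ni W (2025). Convergence to a receding wave in a monostable free boundary problem. arXiv:2510.00715.
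\bibitem{WJD} Weatherley GR, Jenner AL, Dallaston MC (2026). Invading and receding travelling waves of the Fisher-KPP equation with a mass-conserving, moving boundary. arXiv:2607.02779.
\bibitem{Sherman} Sherman B (1970). A general one-phase Stefan problem. \emph{Quart. Appl. Math.} 28, 377--382.
\bibitem{LO} Lacey AA, Ockendon JR (1985). Ill-posed free boundary problems. \emph{Control Cybernet.} 14, 275--296.
\bibitem{BH} Blore T, Hambly B (2026). A transform approach to the supercooled Stefan problem. arXiv:2609.24297.
\bibitem{CM} Calvez V, Meunier N (2009). A one-dimensional Keller-Segel equation with a drift issued from the boundary. arXiv:0910.3324.
\bibitem{FM} Fife PC, McLeod JB (1981). A phase plane discussion of convergence to travelling fronts for nonlinear diffusion. \emph{Arch. Ration. Mech. Anal.} 75, 281--314.
\bibitem{AHR} An J, Henderson C, Ryzhik L (2023). Front location determines convergence rate to traveling waves. arXiv:2307.09523.
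\bibitem{HV} Herrero MA, Vel\'azquez JJL (1996). Singularity formation in the one-dimensional supercooled Stefan problem. \emph{European J. Appl. Math.} 7, 119--150.
\bibitem{Tam} Tam AKY, Simpson MJ (2022). Pattern formation and front stability for a moving-boundary model of biological invasion and recession. arXiv:2207.03053.
\bibitem{LSU} Ladyzhenskaya OA, Solonnikov VA, Ural'tseva NN (1968). \emph{Linear and Quasi-linear Equations of Parabolic Type}. American Mathematical Society.
\end{thebibliography}
\end{document}
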